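# Which added reactions preserve oscillation in a reaction network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji proved that an oscillating reaction network can still oscillate after $m$ reversible reactions are added, provided the stoichiometric matrix of the new species has rank $m$. We consider the addition of an arbitrary set of mass action reactions, reversible or not. We give a necessary and sufficient condition for the enlarged network to admit a periodic orbit. In particular, a mass action network containing a nondegenerate oscillator admits a positive periodic orbit if and only if it admits a positive equilibrium. We also characterise the sets of reactions that preserve nondegenerate oscillation of every network to which they are added. For weakly reversible sets, among others, we obtain the corresponding characterisation for linearly stable oscillation. It follows that, for linearly independent reversible reactions, Banaji's rank condition is necessary as well as sufficient.

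## 1. Setting and known results

A **host** is a reaction network on species $X_1,\dots,X_n$ with fixed $C^1$ rate functions. It defines a system $\dot x=f(x)=\Gamma v(x)$ on $\mathbb R^n_{>0}$, with stoichiometric subspace $S=\operatorname{im}\Gamma$.

A **module** is a finite set of reactions
$$a_j\cdot X+b_j\cdot Y\longrightarrow a_j'\cdot X+b_j'\cdot Y\qquad(j=1,\dots,m),$$
where $Y_1,\dots,Y_k$ ($k\ge0$) are new species. A reversible reaction counts as two reactions. Let $\alpha$ and $\beta$ be the matrices with columns $\alpha_j=a_j'-a_j$ and $\beta_j=b_j'-b_j$. Adding the module to the host, with mass action rate constants $\kappa\in\mathbb R^m_{>0}$, gives
$$\dot x=f(x)+\sum_j\kappa_jx^{a_j}y^{b_j}\alpha_j,\qquad \dot y=\sum_j\kappa_jx^{a_j}y^{b_j}\beta_j. \tag{1}$$
The stoichiometric subspace of (1) is $S'=(S\times0)+\operatorname{span}\{(\alpha_j,\beta_j)\}$.

The **core** of the module is the network $b_j\cdot Y\to b_j'\cdot Y$ obtained by deleting the old species. Its stoichiometric subspace is $\operatorname{im}\beta$, and its mass action vector fields are
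$$h_\kappa(y)=\sum_j\kappa_jy^{b_j}\beta_j .$$
Merging repeated reactions of the core and discarding trivial ones does not change this family. A network is *weakly reversible* if each of its reactions lies on a directed cycle of complexes. A mass action network *admits* a behaviour if that behaviour occurs for some rate constants.

A *class* is the positive part of a coset of the stoichiometric subspace. Eigenvalues and Floquet multipliers are always taken relative to the class. We use three properties.

| Property | Eigenvalues of an equilibrium | Nontrivial multipliers of a periodic orbit |
|---|---|---|
| nondegenerate | nonzero | different from $1$ |
| hyperbolic | off the imaginary axis | off the unit circle |
| linearly stable | negative real parts | inside the unit circle |

This is the terminology of [3]; in [2], "nondegenerate" means hyperbolic. If $\operatorname{im}\beta=0$, every positive point is a linearly stable equilibrium of the core. Periodic orbits are nonconstant. A *closed orbit* is a positive equilibrium or a positive periodic orbit. The symbol $\circ$ denotes the entrywise product.

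### Known results

The main theorem of Banaji [2] is the following. Suppose the host has $C^2$ kinetics and a hyperbolic (resp. linearly stable) positive periodic orbit. Suppose the module consists of reversible pairs, and $\operatorname{rank}\beta$ equals the number of pairs. Then (1) has a hyperbolic (resp. linearly stable) positive periodic orbit for some $\kappa$. The final section of [2] asks whether a weaker rank condition might suffice, and notes the lack of techniques for proving nonexistence of periodic orbits.

The strongest general inheritance theorem known to us is that of Banaji [3], which incorporates [1, 2, 4, 6] and builds on Joshi and Shiu [11]. It says that finite families of nondegenerate closed orbits on a class are inherited, together with hyperbolicity and linear stability, under any sequence of six enlargements:

- **E1.** Add a linearly dependent reaction.
- **E2.** Add inflows and outflows of all species.
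- **E3.** Insert a new species into reactions without changing the rank.
- **E4.** Insert a new species into reactions and add its inflow and outflow.
- **E5.** Add reversible reactions satisfying the rank condition of [2].
- **E6.** Split reactions by inserting intermediate complexes, under a similar rank condition.

Banaji, Boros and Hofbauer [5] extended this to local bifurcations. Cappelletti, Feliu and Wiuf [8] treated, for equilibria, the addition of flows for some of the species. All these results give sufficient conditions.

## 2. New results

The first theorem decides, for each host with a nondegenerate positive periodic orbit and each module, whether the enlarged system can oscillate.

**Theorem A.** *Suppose the host has a nondegenerate positive periodic orbit $\mathcal O$. Then (1) has a positive periodic orbit for some $\kappa$ if and only if*
$$\beta J=0\ \text{ and }\ \alpha J\in S\quad\text{for some }J\in\mathbb R^m_{>0}. \tag{F}$$
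*In that case the orbit can be taken arbitrarily close to $\mathcal O\times\{y_0\}$, for any prescribed $y_0\in\mathbb R^k_{>0}$.*

Every weakly reversible module satisfies (F): take $J$ to be a sum of cycles covering all reactions. So the existence of a periodic orbit needs no rank hypothesis.

Nondegeneracy and stability involve the condition
$$\alpha(\ker\beta)\subseteq S. \tag{C}$$
A vector $\ell\in S^\perp$ extends to a vector $(\ell,\ell')\in S'^\perp$ exactly when $\ell^{\mathsf T}\alpha$ vanishes on $\ker\beta$. Thus (C) says that every linear conservation law of the host extends to the enlarged network. It is automatic if $S=\mathbb R^n$.

From now on, $\mathcal P$ denotes any one of the three properties in the table.

**Theorem B.** *Assume (C).*

1. *If the host has a positive periodic orbit with property $\mathcal P$, and the core admits a positive equilibrium with property $\mathcal P$, then (1) has a positive periodic orbit with property $\mathcal P$ for some $\kappa$. A weakly reversible core satisfies this hypothesis for every $\mathcal P$.*
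2. *Suppose the core is weakly reversible, and the host has $N_1$ nondegenerate equilibria and $N_2$ nondegenerate periodic orbits on one class. Then, for some $\kappa$, (1) has at least as many of each on one class. If the core is reversible or has deficiency zero, hyperbolicity and linear stability of all these orbits can be retained simultaneously.*

Theorem B contains E1 and E5, and hence the theorem of [2]. Indeed, under the hypotheses of [2] the core is reversible, and $\ker\beta$ is spanned by the sums of a reaction and its reverse, so $\alpha(\ker\beta)=0$. For reversible modules, the sufficiency of (C) already follows from E5 and E1. For irreversible modules, Theorem B goes beyond all combinations of E1–E6 (Example 1).

The third theorem is a converse. Fix a module, written in old species $X_1,\dots,X_n$, and a subspace $V\subseteq\mathbb R^n$ spanned by integer vectors. A **$V$-host** is a host on $X_1,\dots,X_n$, and possibly further species not occurring in the module, whose stoichiometric subspace contains $V\times0$. When $V=0$, every host is a $V$-host.

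We say that the module **preserves $\mathcal P$ over $V$** if, for every $V$-host with a positive periodic orbit having property $\mathcal P$, the enlarged system has such an orbit for some $\kappa$. As in [2], the kinetics of the host is kept fixed.

**Theorem C.**

1. *A module preserves nondegeneracy over $V$ if and only if $\alpha(\ker\beta)\subseteq V$ and its core admits a nondegenerate positive equilibrium.*
2. *There is a single mass action $V$-host, depending only on $n$ and $V$, that tests all modules. It has a linearly stable positive periodic orbit. If a module violates either condition in part 1, the enlarged system has no nondegenerate positive periodic orbit for any $\kappa$.*
3. *Suppose the core is weakly reversible, or $\operatorname{rank}\beta\le1$, or $\alpha=0$. Then, for every $\mathcal P$, the module preserves $\mathcal P$ over $V$ if and only if $\alpha(\ker\beta)\subseteq V$ and the core admits a positive equilibrium with property $\mathcal P$.*

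Taking $V=0$ answers the question in [2]. A reversible or weakly reversible module preserves hyperbolic, or linearly stable, oscillation of every host **if and only if**
$$\operatorname{rank}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=\operatorname{rank}\beta .$$
For reversible pairs with linearly independent reaction vectors, this is exactly the condition of [2].

**Corollary D.** *Let $\mathcal R'$ be a mass action network, and let $\mathcal R$ consist of some of its reactions and the species occurring in them.*

1. *If $\mathcal R$ admits a nondegenerate positive periodic orbit, then $\mathcal R'$ admits a positive periodic orbit if and only if it admits a positive equilibrium.*
2. *Suppose $\mathcal R'$ is weakly reversible and every linear conservation law of $\mathcal R$ extends to $\mathcal R'$. If $\mathcal R$ admits a linearly stable positive periodic orbit, then so does $\mathcal R'$.*

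**Method.** In [2] the added reactions are fast, so they must have an attracting equilibrium at every point of $\mathcal O$. We make them slow and average over $\mathcal O$. Averaging multiplies each rate constant by a positive number, which the choice of $\kappa$ can absorb. One equilibrium of the core, at one choice of rate constants, is then enough.

The averaging lemma below is a form of the classical Poincaré–Malkin method (see [12] for background), and we prove it in the form needed. The device of keeping the new concentrations small comes from [2, 6].

## 3. The return map and Theorem A

Fix a complement $E$ of $S$ in $\mathbb R^n$, and let $\pi$ be the projection onto $E$ along $S$. Put
$$\gamma_j=(\pi\alpha_j,\beta_j),\qquad W=\operatorname{span}\{\gamma_j\}\subseteq E\times\mathbb R^k .$$
Then $S'=(S\times0)\oplus W$. Write $(1)_\varepsilon$ for system (1) with rate constants $\varepsilon\kappa$.

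Let $\mathcal O$ be a nondegenerate closed orbit of the host, and let $p\in\mathcal O$. We define a subspace $H\subseteq S$, a time $T$ and a return map.

- **If $\mathcal O$ is periodic,** let $T$ be its period and let $H$ be a complement of $\mathbb Rf(p)$ in $S$. The return map is the Poincaré map of the transverse hyperplane $(p+H+E)\times\mathbb R^k$, with return time $\tau$ near $T$.
- **If $\mathcal O=\{p\}$,** let $H=S$. Choose $T>0$ with $T|\lambda|<2\pi$ for all eigenvalues $\lambda$ of $Df(p)|_S$. The return map is the time-$T$ map, and $\tau=T$. A fixed point that is isolated in its class is an equilibrium, because its whole trajectory consists of fixed points. An eigenvalue $\lambda$ of this equilibrium corresponds to the eigenvalue $e^{T\lambda}$ of the return map.

In both cases, consider a fixed point and the derivative there of the return map restricted to the class. If this derivative has no eigenvalue $1$, the fixed point gives a nondegenerate closed orbit of the same kind as $\mathcal O$. That orbit is hyperbolic (resp. linearly stable) if the eigenvalues lie off (resp. inside) the unit circle.

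Write $x=p+s+c$ with $s\in H$ and $c\in E$, and put $\zeta=(c,y)$. For the host alone, the return map has the form $(s,c)\mapsto(\Phi_0(s,c),c)$, and $D_s\Phi_0(0,0)$ has no eigenvalue $1$. By the implicit function theorem there are a neighbourhood $\Omega$ of $0$ in $E$ and a $C^1$ map $\sigma:\Omega\to H$ with
$$\sigma(0)=0,\qquad \Phi_0(\sigma(c),c)=\sigma(c).$$
Put $B(c)=D_s\Phi_0(\sigma(c),c)$. Shrink $\Omega$ so that $B(c)$ never has eigenvalue $1$, and so that its eigenvalues stay off, or inside, the unit circle if those of $B(0)$ do.

Let $x_c(t)$ be the host solution starting at $p+\sigma(c)+c$. Let $\mathcal O_c$ be its orbit and $T(c)$ its return time. The functions
$$M_j(c)=\int_0^{T(c)}x_c(t)^{a_j}\,dt$$
are positive and $C^1$ on $\Omega$. We have $M_j(0)=T\mu_j(\mathcal O)$, where $\mu_j(\mathcal O)$ denotes the time average of $x^{a_j}$ on $\mathcal O$.

Now take any $c^*\in\Omega$ and positive $y^*,\kappa^*$. The return map of $(1)_\varepsilon$ is defined and $C^1$ for $(s,c,y,\kappa,\varepsilon)$ near $(\sigma(c^*),c^*,y^*,\kappa^*,0)$. Since $\pi f=0$, it has the form
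$$s\mapsto\Phi(s,\zeta,\kappa,\varepsilon),\qquad \zeta\mapsto\zeta+\varepsilon\sum_j\kappa_jF_j(s,\zeta,\kappa,\varepsilon)\,\gamma_j, \tag{2}$$
where
$$F_j=\int_0^\tau x(t)^{a_j}y(t)^{b_j}\,dt .$$
The $F_j$ are $C^1$ because the flow and $\tau$ are. At $\varepsilon=0$, neither $\Phi$ nor $F_j$ depends on $\kappa$, and
$$\Phi(s,\zeta,\kappa,0)=\Phi_0(s,c),\qquad F_j(\sigma(c),\zeta,\kappa,0)=M_j(c)\,y^{b_j}. \tag{3}$$

**Proof of Theorem A.** Suppose (1) has a positive periodic solution. Let $J_j>0$ be the integral of $\kappa_jx^{a_j}y^{b_j}$ over one period. Integrating (1) gives $\beta J=0$ and $\alpha J=-\int f(x)\,dt\in S$. This is (F).

Conversely, let $J$ satisfy (F), so that $\sum_jJ_j\gamma_j=0$. Fix $\zeta_0=(0,y_0)$. Regard both $s$ and $\kappa$ as unknowns in the equations
$$\Phi(s,\zeta_0,\kappa,\varepsilon)-s=0,\qquad \kappa_jF_j(s,\zeta_0,\kappa,\varepsilon)-J_j=0\quad(j=1,\dots,m).$$
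At $\varepsilon=0$ they are solved by $s=0$ and $\kappa_j=J_j/(M_j(0)y_0^{b_j})>0$. The derivative with respect to $(s,\kappa)$ at this solution is
$$\begin{pmatrix}B(0)-I&0\\ *&\operatorname{diag}\big(M_j(0)y_0^{b_j}\big)\end{pmatrix},$$
which is invertible. Hence the solution continues to $(s(\varepsilon),\kappa(\varepsilon))$ for small $\varepsilon>0$, with $\kappa(\varepsilon)$ positive.

At this solution the increment of $\zeta$ in (2) is $\varepsilon\sum_jJ_j\gamma_j=0$. So $(s(\varepsilon),\zeta_0)$ is a fixed point of the Poincaré map. It gives a positive periodic orbit of (1) with rate constants $\varepsilon\kappa(\varepsilon)$. This orbit tends to $\mathcal O\times\{y_0\}$ as $\varepsilon\to0$. ∎

## 4. Averaging and Theorem B

Define the averaged field $G_\kappa:\Omega\times\mathbb R^k_{>0}\to W$ by
$$G_\kappa(c,y)=\sum_j\kappa_jM_j(c)\,y^{b_j}\gamma_j .$$

**Lemma 1.** *Let $\zeta^*=(c^*,y^*)$ be a zero of $G_\kappa$ at which $A=DG_\kappa(\zeta^*)|_W$ is invertible. Then, for all small $\varepsilon>0$, system $(1)_\varepsilon$ has a nondegenerate closed orbit of the same kind as $\mathcal O$ in $(p+c^*,y^*)+S'$. It tends to $\mathcal O_{c^*}\times\{y^*\}$ as $\varepsilon\to0$.*

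*This orbit is hyperbolic if $\mathcal O$ is hyperbolic and $A$ has no eigenvalue on the imaginary axis. It is linearly stable if $\mathcal O$ is linearly stable and the eigenvalues of $A$ have negative real parts.*

**Proof.** Restrict (2) to the stated class, that is, to $s\in H$ and $\zeta\in\zeta^*+W$. Put $\Psi=\sum_j\kappa_jF_j\gamma_j$, which takes values in $W$. For $\varepsilon\ne0$, the fixed points are the solutions of
$$\Phi-s=0,\qquad\Psi=0. \tag{4}$$
At $\varepsilon=0$ the point $(\sigma(c^*),\zeta^*)$ solves (4).

By (3), $G_\kappa(\zeta)=\Psi(\sigma(c),\zeta,\kappa,0)$. Differentiating this identity and the equation defining $\sigma$ gives, at that point,
$$A=\Psi_\zeta-\Psi_s(\Phi_s-I)^{-1}\Phi_\zeta,\qquad \Phi_s=B(c^*).$$
Thus $A$ is the Schur complement of $\Phi_s-I$ in the Jacobian of (4), and that Jacobian is invertible. The implicit function theorem gives a solution of (4) depending continuously on $\varepsilon$.

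At this solution the derivative of the return map is
$$\Lambda_\varepsilon=\begin{pmatrix}\Phi_s&\Phi_\zeta\\ \varepsilon\Psi_s&I+\varepsilon\Psi_\zeta\end{pmatrix},$$
where the partial derivatives depend continuously on $\varepsilon$. Let $d=\dim W$. As $\varepsilon\to0$, exactly $d$ eigenvalues of $\Lambda_\varepsilon$ tend to $1$, and the others tend to the eigenvalues of $B(c^*)$. Moreover,
$$\varepsilon^{-d}\det\big(\Lambda_\varepsilon-(1+\varepsilon\lambda)I\big)
=\det\begin{pmatrix}\Phi_s-(1+\varepsilon\lambda)I&\Phi_\zeta\\ \Psi_s&\Psi_\zeta-\lambda I\end{pmatrix}.$$
The right side converges, locally uniformly in $\lambda\in\mathbb C$, to $\det(B(c^*)-I)\det(A-\lambda I)$.

By Hurwitz's theorem, the $d$ eigenvalues tending to $1$ are $1+\varepsilon\lambda_i+o(\varepsilon)$, where $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $A$. They differ from $1$ for small $\varepsilon>0$, and their moduli are $1+\varepsilon\operatorname{Re}\lambda_i+o(\varepsilon)$. All the claims follow. ∎

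The dependence of $M_j$ on $c$ is determined by the host and is not under our control. Under (C), its effect can be made negligible by making $y$ small. Write $|b_j|$ for the sum of the entries of $b_j$.

**Proposition 2.** *Assume (C). Let $\mathcal O_1,\dots,\mathcal O_N$ be nondegenerate closed orbits on one class of the host, and let $\kappa\in\mathbb R^m_{>0}$. For each $i$, let $w_i$ be a nondegenerate positive equilibrium of $h_{\kappa\circ\mu(\mathcal O_i)}$. Suppose the $w_i$ lie in one class of the core and the pairs $(\mathcal O_i,w_i)$ are distinct.*

*Then, for all small $\eta>0$ and subsequently all small $\varepsilon>0$, system (1) with rate constants $\varepsilon\eta^{-|b_j|}\kappa_j$ has distinct nondegenerate closed orbits $\mathcal O_1',\dots,\mathcal O_N'$ on one class. Each $\mathcal O_i'$ is of the same kind as $\mathcal O_i$, and has property $\mathcal P$ whenever both $\mathcal O_i$ and $w_i$ do.*

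**Proof.** By (C), $\pi\alpha$ vanishes on $\ker\beta$. So $\pi\alpha=L\beta$ for some linear map $L:\mathbb R^k\to E$, and
$$\gamma_j=(L\beta_j,\beta_j),\qquad W=\{(Lw,w):w\in\operatorname{im}\beta\}.$$
Apply Section 3 to each $\mathcal O_i$, with the same $E$, obtaining $p_i$, $T_i$, $M^i_j$ and $G^i$. For $w$ near $w_i$ in its class and $\eta$ near $0$, define
$$g_i(w,\eta)=\sum_j\kappa_jM^i_j(\eta Lw)\,w^{b_j}\beta_j\ \in\operatorname{im}\beta .$$
This map is $C^1$, and $g_i(\cdot,0)=T_i\,h_{\kappa\circ\mu(\mathcal O_i)}$. Hence, for small $\eta$, the field $g_i(\cdot,\eta)$ has a nondegenerate zero $w_i(\eta)$ tending to $w_i$. This zero has property $\mathcal P$ if $w_i$ does.

For $\eta>0$ put $\kappa^\eta_j=\eta^{-|b_j|}\kappa_j$. Then
$$G^i_{\kappa^\eta}(\eta Lw,\eta w)=\big(Lg_i(w,\eta),\,g_i(w,\eta)\big).$$
So $\zeta_i=(c_i,y_i)=\eta\,(Lw_i(\eta),w_i(\eta))$ is a zero of $G^i_{\kappa^\eta}$. The derivative there, restricted to $W$, is similar to $\eta^{-1}D_wg_i(w_i(\eta),\eta)$. Fix a small $\eta$ and apply Lemma 1 for each $i$.

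The $p_i$ lie in one coset of $S$, and the $\zeta_i$ lie in one coset of $W$. Hence the resulting orbits lie in one class. Their limits as $\varepsilon\to0$ are the sets $(\mathcal O_i)_{c_i}\times\{y_i\}$. For small $\eta$ these sets are pairwise disjoint: their $x$-parts are disjoint when the $\mathcal O_i$ differ, and their $y$-parts differ when the $w_i$ differ. So the orbits are distinct for small $\varepsilon$. ∎

The $\mathcal O_i$ may coincide. For example, under (C), a stable oscillator and a core with $N$ linearly stable equilibria on one class yield $N$ coexisting linearly stable periodic orbits.

A positive point $w$ is *complex balanced* for $h_\kappa$ if the fluxes $J_j=\kappa_jw^{b_j}$ have equal inflow and outflow at every complex of the core. The next lemma is a standard part of the theory begun by Horn and Jackson [10]; we include the proof.

**Lemma 3.** *A complex balanced point is a linearly stable equilibrium.*

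**Proof.** Complex balance gives $\sum_jJ_j(\varphi(b_j')-\varphi(b_j))=0$ for every function $\varphi$. Taking $\varphi$ linear shows that $h_\kappa(w)=0$.

Let $0\ne\delta\in\operatorname{im}\beta$ and put $\xi_i=\delta_i/w_i$. Taking $\varphi(b)=(b\cdot\xi)^2$ gives
$$\xi\cdot Dh_\kappa(w)\delta=\sum_jJ_j(b_j\cdot\xi)(\beta_j\cdot\xi)=-\frac12\sum_jJ_j(\beta_j\cdot\xi)^2 .$$
This is negative, because $\xi\cdot\delta>0$ shows that $\xi$ is not orthogonal to $\operatorname{im}\beta$. So $\sum_i\delta_i^2/w_i$ is a strict Lyapunov function for the linearisation on $\operatorname{im}\beta$. ∎

For Theorem B(2) only, we use two published results.

- **Boros's theorem [7].** A weakly reversible mass action system has a positive equilibrium in every class, for all positive rate constants.
- **The deficiency zero theorem** of Feinberg, Horn and Jackson (see [9]). A weakly reversible mass action system of deficiency zero has a complex balanced equilibrium in every class, for all positive rate constants. The deficiency is the number of complexes, minus the number of connected components of the reaction graph, minus the rank.

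**Proof of Theorem B.** (1) Let $\mathcal O$ be the given periodic orbit, and let $w$ be a positive equilibrium of $h_{\kappa^0}$ with property $\mathcal P$. Apply Proposition 2 with $N=1$ and $\kappa_j=\kappa^0_j/\mu_j(\mathcal O)$.

If the core is weakly reversible, let $\kappa^0$ be a sum of indicator vectors of directed cycles covering all its reactions, counting trivial reactions as loops. Then $w=\mathbf 1=(1,\dots,1)$ is complex balanced, and so is linearly stable by Lemma 3.

(2) Let $\mathcal O_1,\dots,\mathcal O_N$ be the given orbits, and fix a class $\mathcal C$ of the core. The smooth map
$$\mathcal C\times\mathbb R^m_{>0}\to\operatorname{im}\beta,\qquad (w,\kappa)\mapsto h_\kappa(w),$$
has surjective derivative with respect to $\kappa$. By the parametric form of Sard's theorem, for all $\kappa$ outside a null set, every zero of $h_\kappa$ in $\mathcal C$ is nondegenerate.

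Each map $\kappa\mapsto\kappa\circ\mu(\mathcal O_i)$ is a linear isomorphism. So we can choose $\kappa$ such that all $N$ vectors $\kappa\circ\mu(\mathcal O_i)$ avoid this null set. Boros's theorem supplies equilibria $w_i\in\mathcal C$, and Proposition 2 applies.

For the last assertion it suffices to make all the $w_i$ linearly stable. If the core has deficiency zero, this follows from the deficiency zero theorem and Lemma 3.

If the core is reversible, select reversible pairs whose reaction vectors form a basis of $\operatorname{im}\beta$. Their undirected graph is a forest, so they form a network of deficiency zero. Give the selected reactions rate constant $1$, and all other reactions rate constant $\theta$. At $\theta=0$, each $h_{\kappa\circ\mu(\mathcal O_i)}$ has a linearly stable equilibrium in $\mathcal C$. These finitely many equilibria persist, and stay linearly stable, for small $\theta>0$. ∎

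**Proof of Corollary D.** Take $\mathcal R$, with rate constants at which it oscillates, as the host. Take the remaining reactions as the module.

(1) The module's reaction rates at any positive equilibrium of $\mathcal R'$ satisfy (F), so Theorem A gives a periodic orbit. Conversely, integrating all rates over a positive periodic solution gives a positive vector in the kernel of the stoichiometric matrix of $\mathcal R'$. With this vector as rate constants, $\mathbf 1$ is an equilibrium.

(2) Deleting the old species turns each directed cycle of $\mathcal R'$ into a closed walk in which the host reactions become trivial. So the core is weakly reversible, and Theorem B(1) applies. ∎

## 5. A universal test host and Theorem C

If $\alpha(\ker\beta)\subseteq V$, then (C) holds for every $V$-host. So the sufficiency statements in Theorem C follow from Theorem B(1). It remains to prove part 2 and the necessity statements.

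The test host has two independent parts. The first oscillates and has only a degenerate positive equilibrium. The second forces $x=\mathbf 1$ at every positive equilibrium, whatever module is added.

### The oscillating part

Take two species $U_1,U_2$. Put $\xi=u-(2,2)$ and $\rho=\xi_1^2+\xi_2^2$, and consider
$$\dot u=u_1u_2\,\rho\,\big[(1-\rho)\,\xi+(-\xi_2,\xi_1)\big]. \tag{5}$$
Each monomial $c\,u^a$ in $\dot u_i$ is divisible by $u_1u_2$. It is produced by the reaction $a\cdot U\to a\cdot U+\operatorname{sign}(c)\,U_i$ with rate constant $|c|$. So (5) is a mass action system, with stoichiometric subspace $\mathbb R^2$.

If $\vartheta$ is the polar angle of $\xi$, then
$$\dot\vartheta=u_1u_2\rho,\qquad \frac{d\rho}{d\vartheta}=2\rho(1-\rho).$$
Thus $\rho=1$ is a positive periodic orbit, with nontrivial multiplier $e^{-4\pi}$. The only positive equilibrium is $(2,2)$, and the Jacobian there is the zero matrix.

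### The regulating part

Let $d_1,\dots,d_q$ be an integer basis of $V$, and put $K=\sum_ld_ld_l^{\mathsf T}$. This symmetric matrix has image $V$ and is positive definite on $V$. Choose $r\in\mathbb Z^n_{\ge0}$ with $r\pm d_l\ge0$ for all $l$. With further species $Z_1,\dots,Z_n$, consider
$$\dot x=-z\circ(x-\mathbf 1)+x^rK(\mathbf 1-z),\qquad \dot z=z\circ(x-\mathbf 1). \tag{6}$$

This is also a mass action system. The terms $\pm z\circ(x-\mathbf 1)$ come from
$$X_i+Z_i\to2Z_i,\qquad Z_i\to X_i,$$
with unit rate constants. This pair is the basic example of absolute concentration robustness of Shinar and Feinberg [13]. For the remaining term, take, for each nonzero entry $d_{li}$ of $d_l$, the reactions
$$r\cdot X\to\big(r+\operatorname{sign}(d_{li})\,d_l\big)\cdot X,\qquad r\cdot X+Z_i\to\big(r-\operatorname{sign}(d_{li})\,d_l\big)\cdot X+Z_i,$$
both with rate constant $|d_{li}|$. Repeated reactions are merged by adding their rate constants.

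The stoichiometric subspace of (6) is
$$S_0=\{(\delta x,\delta z):\delta x+\delta z\in V\},$$
which contains $V\times0$.

At the equilibrium $(\mathbf 1,\mathbf 1)$ the Jacobian on $\mathbb R^{2n}$ is
$$\begin{pmatrix}-I&-K\\ I&0\end{pmatrix}.$$
Its characteristic polynomial is $\prod_i(\lambda^2+\lambda+\nu_i)$, where $\nu_i\ge0$ are the eigenvalues of $K$. The root $0$ has multiplicity $n-q$, and all other roots have negative real part. The Jacobian maps $\mathbb R^{2n}$ into $S_0$, which has codimension $n-q$. So the zero roots all belong to the quotient $\mathbb R^{2n}/S_0$, and the equilibrium is linearly stable relative to its class.

The **test host** is the union of (5) and (6). It is a mass action $V$-host with the linearly stable periodic orbit $\{\rho=1\}\times\{(\mathbf 1,\mathbf 1)\}$.

### Proof of Theorem C

Add any module to the test host, with any $\kappa$. Suppose the resulting system has a nondegenerate positive periodic orbit, of period $\tau$.

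**Step 1: the $(x,z,y)$-component is a nondegenerate equilibrium.** The enlarged system is the direct product of (5) and a system in $(x,z,y)$. Its stoichiometric subspace is $\mathbb R^2\times S_1$, where
$$S_1=\big\{(\delta x,\delta z,\delta y):(\delta x+\delta z,\ \delta y)\in(V\times0)+\operatorname{span}\{(\alpha_j,\beta_j)\}\big\}.$$
The monodromy operator on $\mathbb R^2\times S_1$ is block diagonal. By nondegeneracy, $1$ is an algebraically simple eigenvalue of it.

If $u(t)$ were constant, the first block would be the $2\times2$ identity, which is impossible. So $u(t)$ is nonconstant, and the first block has eigenvalue $1$. If $(x,z,y)(t)$ were also nonconstant, its velocity would be an eigenvector of the second block with eigenvalue $1$, which is again impossible.

Hence $(x,z,y)$ is a positive equilibrium. Let $\mathcal A$ be its Jacobian restricted to $S_1$. The second block is $e^{\tau\mathcal A}$, and all its eigenvalues are nontrivial multipliers. So $\mathcal A$ is invertible. Moreover, the equilibrium has property $\mathcal P$ if the periodic orbit does.

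The equation $\dot z=0$ gives $x=\mathbf 1$, and then $\dot y=0$ gives $h_\kappa(y)=0$. Write $\mathcal A(\delta x,\delta z,\delta y)=(\delta x',\delta z',\delta y')$. Differentiating at $x=\mathbf 1$ gives
$$\delta z'=z\circ\delta x,\qquad \delta y'=Dh_\kappa(y)\,\delta y+(\text{a linear function of }\delta x). \tag{7}$$
It also gives
$$\mathcal A(0,\omega,0)=(-K\omega,0,0)\quad\text{whenever }(0,\omega,0)\in S_1. \tag{8}$$

**Step 2: $\alpha(\ker\beta)\subseteq V$.** The vector $(0,\omega,0)$ lies in $S_1$ for every $\omega\in V+\alpha(\ker\beta)$. By (8) and the invertibility of $\mathcal A$, the matrix $K$ is injective on $V+\alpha(\ker\beta)$. Since $\operatorname{rank}K=\dim V$, this space equals $V$.

**Step 3: $y$ is a nondegenerate equilibrium of the core.** By Step 2 there is a linear map $L:\operatorname{im}\beta\to\mathbb R^n$ with $\alpha_j-L\beta_j\in V$ for all $j$. Then $(\delta x,\delta z,\delta y)\in S_1$ if and only if
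$$\delta y\in\operatorname{im}\beta\qquad\text{and}\qquad\omega:=\delta x+\delta z-L\,\delta y\in V .$$
Both $(\delta x,\delta y,\omega)$ and $(\delta z,\delta y,\omega)$ are therefore linear coordinates identifying $S_1$ with $\mathbb R^n\times\operatorname{im}\beta\times V$. The change between them has determinant $(-1)^n$.

Use the first coordinates on the domain of $\mathcal A$ and the second on its range. By (7) and (8), its matrix is
$$\begin{pmatrix}\operatorname{diag}(z)&0&0\\ *&Dh_\kappa(y)|_{\operatorname{im}\beta}&0\\ *&*&-K|_V\end{pmatrix}.$$
Since $\dim S_1=n+\operatorname{rank}\beta+q$, it follows that
$$\det(-\mathcal A)=z_1\cdots z_n\,\det(K|_V)\,\det\big(-Dh_\kappa(y)|_{\operatorname{im}\beta}\big). \tag{9}$$
Here a determinant on the zero space equals $1$. The left side is nonzero, so $y$ is a nondegenerate equilibrium of $h_\kappa$.

Steps 2 and 3 prove part 2, and hence necessity in part 1.

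**Step 4: necessity in part 3.** Suppose the module preserves $\mathcal P$ over $V$. Then the periodic orbit above can be taken to have property $\mathcal P$, and so the equilibrium $(x,z,y)$ has it too. Step 2 gives $\alpha(\ker\beta)\subseteq V$. The condition on the core follows in each of the three cases.

- If the core is weakly reversible, it admits a linearly stable equilibrium, as shown in Theorem B(1).
- Suppose $\operatorname{rank}\beta\le1$. The case of rank $0$ is trivial. In rank $1$, the equilibrium $y$ has a single real eigenvalue, which is nonzero by Step 3. If $(x,z,y)$ is linearly stable, then $\det(-\mathcal A)>0$, and (9) shows that this eigenvalue is negative.
- If $\alpha=0$, then $\mathcal A(0,0,\delta y)=(0,0,Dh_\kappa(y)\delta y)$ for $\delta y\in\operatorname{im}\beta$. So the eigenvalues of the equilibrium $y$ are among those of $\mathcal A$. ∎

## 6. Examples and scope

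**Example 1 (an enzyme cycle).** Consider the irreversible ping-pong mechanism
$$X_1+Y_1\to X_2+Y_2,\qquad X_3+Y_2\to X_4+Y_1 .$$
Its core is $Y_1\rightleftharpoons Y_2$, and $\ker\beta$ is spanned by $(1,1)$. Both (F) and (C) say that the vector of the overall reaction $X_1+X_3\to X_2+X_4$ lies in $S$.

For every host with a linearly stable positive periodic orbit, Theorems A and B therefore give a dichotomy. If this vector lies in $S$, the enlarged system has a linearly stable positive periodic orbit for some $\kappa$. Otherwise it has no positive periodic orbit for any $\kappa$.

When $S=\mathbb R^n$, this enlargement cannot be obtained from the host by any sequence of E1–E6. To see this, consider the following property of a network:

> Some product complex and some reactant complex have the same $X$-part and contain a common new species.

The enlargement raises the rank. The first step to raise the rank would have to be E4, E5, E6, or E2 applied when a new species is already present. Each of these creates the property. Later steps keep it: E1, E2 and E5 only add reactions, E3 and E4 leave $X$-parts unchanged, and E6 creates it again. The ping-pong enlargement does not have the property.

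**Example 2 (one reversible reaction can destroy nondegeneracy).** Take any mass action network with a linearly stable positive periodic orbit. Adjoin the reactions $X+Z\to2Z$ and $Z\to X$ on two further species, with rate constants $\kappa_1,\kappa_2$. The result still has a linearly stable positive periodic orbit. Now add $0\to X$ and $X\to0$, with rate constants $\kappa_3,\kappa_4$. Then
$$\frac{d}{dt}\log z=\kappa_1x-\kappa_2,\qquad \frac{d}{dt}(x+z)=\kappa_3-\kappa_4x .$$
On any positive periodic orbit, the mean of $x$ must equal both $\kappa_2/\kappa_1$ and $\kappa_3/\kappa_4$. The line $x=\kappa_2/\kappa_1$ then consists of equilibria of the $(x,z)$-system. The $(x,z)$-component of the orbit meets this line, so it is constant. Varying $z$ gives a continuum of periodic orbits in the same class.

Hence this network admits no nondegenerate positive periodic orbit, even when all its rate constants are free. It does admit periodic orbits, as Theorem A predicts.

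**Example 3 (Theorem A needs nondegeneracy).** The Lotka network
$$X_1\to2X_1,\qquad X_1+X_2\to2X_2,\qquad X_2\to0$$
has degenerate positive periodic orbits. Add $0\rightleftharpoons X_1$, which satisfies (F), with inflow rate $\kappa_0$. The new vector field divided by $x_1x_2$ has divergence $-\kappa_0/(x_1^2x_2)<0$. By the Bendixson–Dulac criterion there is no positive periodic orbit.

**What is not settled here.** Theorems A and C(1) are complete characterisations for arbitrary modules. For hyperbolicity and linear stability, the characterisation is complete in the three cases of Theorem C(3). For other modules a gap remains: given $\alpha(\ker\beta)\subseteq V$, a core equilibrium with property $\mathcal P$ is sufficient, while we have proved only a nondegenerate one to be necessary. The case $\alpha=0$ shows that the sufficient condition cannot be replaced by a weaker condition on the core alone.

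Our results do not replace E3, E4 and E6, which alter the reactions of the host, or E2, which requires flows for every species of the host. For mass action networks, Theorem B can be composed with all of them.
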